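\documentclass[a4paper,UKenglish,autoref,numberwithinsect,final]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\Act}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Kant}{\overline{\mathcal{D}}_\omega}
\newcommand{\dtr}{d^{\mathsf{ptrace}}}
\newcommand{\tv}[1]{|#1|_{\mathsf{tv}}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\half}{\tfrac12}
\newcommand{\bs}{\mathbf{s}}
\numberwithin{equation}{section}

\title{Optimal Logical Approximation of Probabilistic Metric Trace Distance}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Modal and temporal logics}
\keywords{Behavioural distances, trace semantics, quantitative modal logic, coalgebra}

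\begin{document}
\maketitle

\begin{abstract}
Probabilistic metric trace distance compares states of a probabilistic
transition system by the Kantorovich distance of their trace
distributions, taking into account a metric on the labels. Forster et al.\
have proved that over a non-discrete label space, no quantitative modal
logic with unary modalities characterizes this distance, and have asked
whether modalities of higher arity help. We answer this question in the
negative, and determine how much of the distance a logic can recover.
Let~$\delta$ be the infimum of the distances between distinct labels. For
every $\epsilon>0$, we construct a finite system with two states at trace
distance~$1$ whose logical distance is at most $\delta+\epsilon$ in all
invariant logics simultaneously, whatever the arities of their operators.
The bound drops to~$\epsilon$ if the modalities have at most~$n$ arguments
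and there are more than~$n$ labels. In all other cases, an explicit logic
recovers a $\delta$-fraction of the distance, so the bounds are optimal for
every label space and every arity. Finally, we show that the standard
requirement that modalities be nonexpansive is essential: Over every finite
label space, there is a characteristic logic with Lipschitz modalities.
\end{abstract}

\section{Introduction}\label{sec:intro}

Two probabilistic systems that differ only slightly in their transition
probabilities, or in the numerical data they emit, are usually inequivalent
but still close. Behavioural distances make this closeness precise. They
come in branching-time variants, which refine
bisimilarity~\cite{DGJP04,BW05}, and in linear-time variants, which compare
distributions of traces~\cite{CK14,DHKP16}. We are concerned with
\emph{probabilistic metric trace distance}~$\dtr$~\cite{FSW25}, a
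linear-time distance on systems whose labels form a metric space~$\Act$.

A real-valued modal logic~$\LL$ induces a distance~$d^\LL$ of its own,
namely the supremum of the differences in truth value that its formulae
produce. The logic is \emph{invariant} if $d^\LL\le\dtr$, so that formulae
yield sound lower bounds on the distance, and \emph{characteristic} if
$d^\LL=\dtr$. Forster et al.~\cite[Section~3]{FSW25} show that for
non-discrete~$\Act$, no coalgebraic modal logic with unary modalities is
characteristic, and they pose the case of higher arities as an open
problem. There is reason to expect arity to matter. In the two-valued
branching-time setting, polyadic modalities restore expressivity where
unary ones fail~\cite{Sch08}; and a test on traces decomposes naturally
into several residual tests, one for each first letter. The result also
leaves open whether some logic comes close to being characteristic, say up
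to a constant factor.

Our main result (Theorem~\ref{thm:main}) settles both questions. Put
$\delta=\inf_{a\ne b}d(a,b)$, with $a,b$ ranging over labels. The largest
constant~$\kappa$ such that
\[
  \kappa\cdot\dtr\le d^\LL\le\dtr
\]
holds for some logic~$\LL$ is exactly~$\delta$. If modalities may have at
most~$n$ arguments, then the largest constant is~$\delta$ when
$|\Act|\le n$, and~$0$ otherwise. Thus, a characteristic logic exists
precisely when the label space is discrete and there are enough argument
positions for all labels. For $\Act=[0,1]$, no invariant logic even keeps
logical distance away from~$0$ on states at trace distance~$1$. The same
holds for unary logics as soon as there are two labels, including the
discrete case, which is not covered in~\cite{FSW25}. The counterexamples
are finite systems that do not depend on the logic.

The argument in~\cite{FSW25} uses formulae attaining almost the full range
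of truth values to show that a unary modality must be affine. This step is
not available to us. A logic that only approximates the distance need not
have such formulae, and the optimal logic in fact has non-affine
modalities. Instead, we attach to each invariant logic a family of
seminorms on signed measures on traces. We then exploit that the arguments
of a modality can be replaced independently of each other: From a formula
that distinguishes too well, we assemble another one that violates
invariance. Concentration of measure supplies the replacement arguments.

In a concluding case study, we examine the one analytic assumption in the
definition of a coalgebraic logic, nonexpansiveness of the operators. It
cannot be weakened to Lipschitz continuity, since over finite label spaces
this admits a characteristic logic (Theorem~\ref{thm:lipschitz}).

Proofs that are only sketched or left out in the main text are given in
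full in the appendix.

\subparagraph*{Related Work}
The closest work is that of Forster et al.~\cite{FSW25}, from which we take
the problem and the definitions; we are not aware of subsequent progress on
their question. Characteristic logics are available in great generality for
branching-time distances~\cite{BW05,KM18,GHNSW23} and for trace distances
in Eilenberg-Moore style~\cite{FSW24}; see also the approach via
adjunctions~\cite{BGK24}. Recent positive results concern threshold-based
distances~\cite{FSWKN26}, heterogeneous quantitative
simulations~\cite{GNRSW26}, and trace equivalence in continuous
time~\cite{DFR26}. Linear-time distances can also be described by the
probabilities of path properties~\cite{DHKP16}, or by a syntactic distance
between two-valued formulae~\cite{CT17}. These descriptions do not evaluate
real-valued formulae compositionally on states, so our bounds do not apply
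to them.

Several ideas in our proofs are borrowed. The passage from a metric that is
compatible with convex combinations to a norm follows the spirit of work by
Capraro and Fritz~\cite{CF13}. Obtaining approximate symmetry from
concentration of measure is a well-known method (e.g.~\cite{GM83}). For
small arities, we use the greedy code construction of
Gilbert~\cite{Gil52}.

\section{Preliminaries}\label{sec:prelims}

We fix notation on metric spaces, probabilistic systems, and modal logics,
following~\cite{FSW25}.

\subparagraph*{Metric spaces}
All distances lie in $[0,1]$, and a space is \emph{discrete} if distinct
points have distance~$1$. We put $s\oplus t=\min(s+t,1)$, and
write~$\Omega$ for $[0,1]$ with the Euclidean metric. A map is
\emph{nonexpansive} if it is $1$-Lipschitz. Powers~$\Omega^n$ carry the
supremum metric, while $X\boxplus Y$ is the set $X\times Y$ with the
Manhattan metric $d((x,y),(x',y'))=d(x,x')\oplus d(y,y')$. The space
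$\Kant X$ consists of the finitely supported probability distributions
on~$X$, written as formal sums, with the Kantorovich metric
\[
  d(\mu,\nu)=\sup\{|\EE_\mu f-\EE_\nu f| \mid
  f\colon X\to\Omega\text{ nonexpansive}\}.
\]
Directly from the definition, we have
\begin{equation}\label{eq:convex}
  \textstyle d\big(\sum_j p_j\cdot x_j,\ \sum_j p_j\cdot y_j\big)
  \le\sum_j p_j\,d(x_j,y_j).
\end{equation}
For a finitely supported signed measure~$\xi$ of total mass~$0$, we put
$\tv{\xi}=\half\sum_x|\xi(x)|=\max_S\xi(S)$. If distinct points of~$X$ have
distance at least~$\delta$, then multiples by~$\delta$ of indicator
functions are nonexpansive, whence
\begin{equation}\label{eq:tv}
  \delta\,\tv{\mu-\nu}\le d(\mu,\nu)\le\tv{\mu-\nu}.
\end{equation}

\subparagraph*{Coalgebra}
We \emph{fix a metric space~$\Act$ of at least two labels}, and put
$\delta=\inf_{a\ne b}d(a,b)$. Our systems are coalgebras for
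$G=\Kant(\Act\boxplus-)$, that is, nonexpansive maps $\gamma\colon X\to GX$.
If~$X$ is discrete, then every map $X\to GX$ qualifies. The \emph{trace
distributions} $\mu^k_x\in\Kant(\Act^{\boxplus k})$ of a state~$x$ are
given by letting~$\mu^0_x$ be concentrated on the empty word and putting
$\mu^{k+1}_x(cu)=\sum_y\gamma(x)(c,y)\,\mu^k_y(u)$. \emph{Probabilistic
metric trace distance} is
\[
  \textstyle\dtr(x,y)=\sup_{k\ge0}d(\mu^k_x,\mu^k_y).
\]

\subparagraph*{Quantitative Coalgebraic Modal Logic}
A \emph{logic}~$\LL$ is specified by a set of truth constants, each with a
value in~$\Omega$; a set of propositional operators~$p$, interpreted by
nonexpansive maps $\sem{p}\colon\Omega^n\to\Omega$; and a set of
modalities~$L$, interpreted by nonexpansive maps
$\sem{L}\colon G(\Omega^n)\to\Omega$. The arity $n\ge0$ depends on the
operator, and the three sets may be infinite. Formulae are generated freely
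from these symbols. We write $\phi(x)$ for the truth value of~$\phi$ at a
state~$x$. Propositional operators are evaluated pointwise, and for a tuple
$\vec\phi=(\phi_1,\dots,\phi_n)$,
\[
  \textstyle (L\vec\phi)(x)=
  \sem{L}\big(\sum_{c,y}\gamma(x)(c,y)\cdot(c,\vec\phi(y))\big).
\]

For $k\in\mathbb{Z}$, let~$F_k$ be the set of formulae in which each
occurrence of a truth constant lies under exactly~$k$ modalities. A formula
is \emph{uniform} if it belongs to some~$F_k$. Formulae without truth
constants belong to all~$F_k$. We admit negative~$k$ so that, without
exception, $L\vec\phi\in F_{k+1}$ iff all~$\phi_i$ are in~$F_k$.
\emph{Logical distance} is defined by
\[
  \textstyle d^\LL_k(x,y)=\sup_{\phi\in F_k}|\phi(x)-\phi(y)|,\qquad
  d^\LL=\sup_k d^\LL_k,
\]
with empty suprema being~$0$. The logic is \emph{invariant} if
$d^\LL\le\dtr$ in all coalgebras, and \emph{characteristic} if
$d^\LL=\dtr$ in all coalgebras.

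\section{Logical Approximation of Trace Distance}\label{sec:main}

For $n\in\{1,2,\dots\}\cup\{\infty\}$, we call a logic \emph{$n$-ary} if
its modalities have arity at most~$n$. Thus, every logic is $\infty$-ary.
The arities of propositional operators are never restricted. We put
\[
  \kappa_n=\begin{cases}
    \delta&\text{if $n=\infty$ or $|\Act|\le n$,}\\
    0&\text{otherwise.}
  \end{cases}
\]

\begin{theorem}[Optimal approximation]\label{thm:main}
Let $n\in\{1,2,\dots\}\cup\{\infty\}$.
\begin{enumerate}
\item\label{it:lower} There is an $n$-ary logic~$\LL$ such that
  $\kappa_n\cdot\dtr\le d^\LL\le\dtr$ in all coalgebras.
\item\label{it:upper} For every $\epsilon>0$, there are states $x,y$ in a
  finite coalgebra such that $\dtr(x,y)=1$, but
  $d^\LL(x,y)\le\kappa_n+\epsilon$ for every invariant $n$-ary logic~$\LL$.
\end{enumerate}
\end{theorem}

\noindent In particular, we obtain the answer to the question of Forster et
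al.:

\begin{corollary}\label{cor:char}
A characteristic logic exists iff~$\Act$ is discrete. For finite~$n$, a
characteristic $n$-ary logic exists iff~$\Act$ is discrete and
$|\Act|\le n$.
\end{corollary}

\noindent Claim~\ref{it:lower} of the theorem is trivial when $\kappa_n=0$.
In the remaining cases, it is witnessed by the following
logic~$\LL^{\mathsf{tv}}$. It has truth constants with values~$0$
and~$\delta$, no propositional operators, and for each finite nonempty
$B\subseteq\Act$ a modality $\langle B\rangle$ with arguments indexed
by~$B$, where
\[
  \sem{\langle B\rangle}(\mu)=\EE_\mu\ell_B,\qquad
  \ell_B(c,\bs)=\begin{cases}
    \min(s_c,\delta)&\text{if $c\in B$,}\\ 0&\text{otherwise.}
  \end{cases}
\]

\begin{proposition}\label{prop:tv}
The modalities of~$\LL^{\mathsf{tv}}$ are nonexpansive, and
$d^{\LL^{\mathsf{tv}}}(x,y)=\delta\cdot\sup_k\tv{\mu^k_x-\mu^k_y}$. Hence
$\delta\cdot\dtr\le d^{\LL^{\mathsf{tv}}}\le\dtr$.
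\end{proposition}

\noindent The substance of Theorem~\ref{thm:main} is that no logic improves
on this simple one in the worst case. Before we turn to the proof, we look
at a special case in which the obstruction is easy to see.

\begin{example}\label{ex:affine}
Suppose that all modalities of~$\LL$ are \emph{affine}, i.e.\ of the form
$\mu\mapsto\EE_\mu\ell$ with $\ell(c,\bs)=\alpha_0(c)+\sum_i\alpha_i(c)s_i$.
Let $a\ne b$ be labels and $v=d(a,b)$. Take any state~$z$, and add states
$x_m,y_m$ for $m\ge1$, with $\gamma(x_1)=(a,z)$, $\gamma(y_1)=(b,z)$, and
\[
  \gamma(x_{m+1})=\half(a,x_m)+\half(b,y_m),\qquad
  \gamma(y_{m+1})=\half(a,y_m)+\half(b,x_m).
\]
The first~$m$ letters emitted by~$x_m$ and~$y_m$ form a uniformly random
word over $\{a,b\}$ with an even and an odd number of~$b$'s, respectively,
so $\dtr(x_m,y_m)=v$. Nonexpansiveness gives
$|\ell(a,\bs)-\ell(b,\bs)|\le v$ on the whole cube, and therefore
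$\sum_{i\ge1}|\alpha_i(a)-\alpha_i(b)|\le2v$. Since
\[
  \textstyle (L\vec\phi)(x_{m+1})-(L\vec\phi)(y_{m+1})
  =\half\sum_{i\ge1}(\alpha_i(a)-\alpha_i(b))(\phi_i(x_m)-\phi_i(y_m)),
\]
induction yields $d^\LL(x_m,y_m)\le v^m$. For $m=2$, this is essentially
the counterexample used in~\cite{FSW25}. We see that for $v<1$, affine
modalities achieve no positive approximation factor, regardless of their
arity. The modalities of~$\LL^{\mathsf{tv}}$ avoid this decay by truncating
at~$\delta$. So the general bound cannot be obtained by reduction to the
affine case.
\end{example}

\section{Logical Seminorms}\label{sec:seminorms}

All our counterexamples lie in one coalgebra, whose states are themselves
trace distributions. Fix a label~$o$, and let $W=\Act^*o^\omega$ be the set
of infinite words that are eventually constant~$o$, with
$d(w,w')=\min(1,\sum_i d(w_i,w'_i))$. Let~$C$ be the set of finitely
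supported probability distributions on~$W$, and~$V$ the vector space of
finitely supported signed measures on~$W$ of total mass~$0$. Prefixing with
a finite word~$u$ extends linearly to maps $x\mapsto ux$ on~$C$ and
$\xi\mapsto u\xi$ on~$V$. Identifying words with Dirac distributions, we
make the discrete space~$C$ into a coalgebra by
\[
  \textstyle\gamma(x)=\sum_{cw\in W}x(cw)\cdot(c,w).
\]
Every state reaches only finitely many states. Moreover, $\mu^k_x$ is the
distribution of the first~$k$ letters under~$x$, so $\dtr$ is the
Kantorovich metric over~$W$. In particular, $\dtr(x,y)\le\tv{x-y}$.

We write $\sep(x,y)$ for the least distance between a word in the support
of~$x$ and a word in the support of~$y$. If $\sep(x,y)=1$, then
$\dtr(x,y)=1$, as one sees by testing with the distance to the support
of~$x$. A \emph{code} is a finite set of nonempty words of equal length
that have pairwise distance~$1$. There are codes of every size: Take
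distinct words of equal length over two labels $a,b$, and repeat each
letter $\lceil1/d(a,b)\rceil$ times.

Invariance allows us to evaluate a modality along any decomposition of a
state:

\begin{lemma}[Unfolding]\label{lem:unfold}
Let $\Phi=L\vec\phi$ be a uniform formula of an invariant logic, and let
$x=\sum_j p_j\,c_jx_j$ be a convex combination, where $c_j\in\Act$ and
$x_j\in C$. Then
$\Phi(x)=\sem{L}\big(\sum_j p_j\cdot(c_j,\vec\phi(x_j))\big)$.
\end{lemma}

\noindent Formulae need not be affine on~$C$. We therefore measure their
largest slope in a given direction.

\begin{definition}[Logical seminorms]
Let $\xi\in V$. For a uniform formula~$\phi$ of an invariant logic~$\LL$,
we put
\[
  \norm{\xi}_\phi=\sup\{|\phi(x+t\xi)-\phi(x)|/t\mid
  t>0,\ x\in C,\ x+t\xi\in C\}.
\]
Further, we put $\norm{\xi}^\LL_k=\sup_{\phi\in F_k}\norm{\xi}_\phi$, and
we let $\norm{\xi}^{(n)}$ be the supremum of $\norm{\xi}^\LL_k$ over all
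invariant $n$-ary logics~$\LL$ and all $k\in\mathbb{Z}$.
\end{definition}

\begin{lemma}\label{lem:seminorm}
The maps $\norm{-}_\phi$, $\norm{-}^\LL_k$, and $\norm{-}^{(n)}$ are
seminorms on~$V$, bounded by $\tv{-}$, and
$d^\LL_k(x,y)\le\norm{x-y}^\LL_k$ for $x,y\in C$. The suprema defining
$d^\LL_k$ and $\norm{-}^\LL_k$ may be restricted to formulae of the form
$L\vec\phi$.
\end{lemma}

\noindent The key property of these seminorms is that after one transition,
the \emph{largest} slope of a formula is bounded by the slope of its
arguments on \emph{any one} segment of the given direction.

\begin{lemma}[Transfer]\label{lem:transfer}
Let $\Phi=L\vec\phi$ be a uniform formula of an invariant logic~$\LL$. Then
for $c\in\Act$ and $x,y\in C$,
\begin{equation}\label{eq:transfer}
  \textstyle\norm{c(x-y)}_\Phi\le\max_i|\phi_i(x)-\phi_i(y)|.
\end{equation}
Consequently, for every nonempty word~$u$ and every $\xi\in V$,
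\begin{equation}\label{eq:prefix}
  \norm{u(x-y)}^\LL_{k+|u|}\le d^\LL_k(x,y)
  \qquad\text{and}\qquad
  \norm{u\xi}^{(n)}\le\norm{\xi}^{(n)}.
\end{equation}
\end{lemma}

\noindent To prove claim~\ref{it:upper} of Theorem~\ref{thm:main}, it now
suffices to find $x,y\in C$ with $\sep(x,y)=1$ and
$\norm{x-y}^{(n)}\le\kappa_n+\epsilon$.

\section{Modalities of Unrestricted Arity}\label{sec:unrestricted}

In this section, we \emph{fix labels $a\ne b$}, put $v=d(a,b)$, and write
$\norm{-}$ for $\norm{-}^{(\infty)}$. Our aim is the following bound.

\begin{theorem}\label{thm:unrestricted}
We have $\inf\{\norm{x-y}\mid x,y\in C,\ \sep(x,y)=1\}\le v$.
\end{theorem}

\noindent The idea is as follows. Suppose that no formula increases at full
slope in a direction~$\sigma$ while decreasing at full slope in a
direction~$\tau$. A polyadic modality might still do so in the
directions~$a\sigma$ and~$b\tau$, by consulting some arguments after~$a$
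and others after~$b$. However, if~$\sigma$ and~$\tau$ look alike to the
logic, then we can exchange the latter arguments for formulae that respond
to~$\sigma$ instead of~$\tau$. The resulting formula tells $a\sigma$ from
$b\sigma$, and invariance permits this only up to~$v$. The next lemma makes
this quantitative; the number~$e$ measures how far the two directions are
from looking alike.

\begin{lemma}[Exchange]\label{lem:exchange}
Let~$\LL$ be invariant, $k\in\mathbb{Z}$, $K\ge0$, $0<h\le\half$, and let
$m,x,y\in C$ satisfy
\[
  \norm{x-m}\le K,\qquad\norm{y-m}\le K,\qquad\norm{x-y}\le2K(1-2h).
\]
For $z\in C$, put
$T(z)=\{(\phi(m),\phi(m+h(z-m)))\mid\phi\in F_k\}\subseteq\Omega^2$, and
let $e=\sup_{g\in T(y)}\dist(g,T(x))$. Then
\[
  d^\LL_{k+1}\big(\half ax+\half bm,\ \half am+\half by\big)
  \le(1-h)K+hv\,\tv{x-m}+2e.
\]
\end{lemma}

\noindent We use this to move two directions apart in trace distance, one
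letter at a time, while the logic remains unable to separate them fully.

\begin{definition}[Configurations]\label{def:config}
Let $M>v$, $0<\beta\le1$, and $0\le\rho\le1$. An
\emph{$(M,\beta,\rho)$-configuration} consists of $p_0,q_0,p_1,q_1\in C$
such that, with $\sigma_i=p_i-q_i$,
\begin{description}
\item[(C1)] $\norm{\sigma_0}\le M$ and $\norm{\sigma_1}\le M$;
\item[(C2)] $\norm{\sigma_0-\sigma_1}\le2M(1-\beta)$;
\item[(C3)] $\sep(p_i,q_j)=1$ for all $i,j\in\{0,1\}$;
\item[(C4)] $\sep(p_0,p_1)\ge\rho$ and $\sep(q_0,q_1)\ge\rho$.
\end{description}
\end{definition}

\begin{lemma}\label{lem:step}
Put $\eta(M)=(1-v/M)/4$. If there is an $(M,\beta,\rho)$-configuration,
then there is an $(M,\eta(M)\beta,\rho\oplus v)$-configuration.
\end{lemma}

\begin{proof}[Proof sketch]
Take a large code $u_1,\dots,u_N$, and for $\theta\in\{0,1\}^N$ put
$\sigma^\theta=\frac1N\sum_ju_j\sigma_{\theta_j}$. Let~$\bar\theta$ be the
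complement of~$\theta$. Each bit has little influence on~$\sigma^\theta$.
So for a fixed logic and depth, and for most~$\theta$, the
directions~$\sigma^\theta$ and~$\sigma^{\bar\theta}$ look alike, and
Lemma~\ref{lem:exchange} yields a useful bound for
$a\sigma^\theta-b\sigma^{\bar\theta}$. We average over~$\theta$,
recording~$\theta$ in a prefix taken from a second code. This removes the
dependence on the logic and the depth. The new letters~$a$ and~$b$
increase~$\rho$ by~$v$.
\end{proof}

\begin{proof}[Proof (Theorem~\ref{thm:unrestricted})]
Let~$M_0$ be the infimum in question; then $M_0\le1$ by
Lemma~\ref{lem:seminorm}. Assume that $M_0>v$, and let $M>M_0$. Pick $x,y$
with $\sep(x,y)=1$ and $\norm{x-y}\le M$. Then $p_0=p_1=x$ and $q_0=q_1=y$
form an $(M,1,0)$-configuration. After $r=\lceil1/v\rceil$ applications of
Lemma~\ref{lem:step}, we have an $(M,\eta(M)^r,1)$-configuration, which we
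denote by $p_0,q_0,p_1,q_1$ again. Put
\[
  x'=\half(p_0+q_1),\qquad y'=\half(q_0+p_1).
\]
By (C3) and (C4), $\sep(x',y')=1$. Since $x'-y'=\half(\sigma_0-\sigma_1)$,
(C2) gives $M_0\le M(1-\eta(M)^r)$. Letting~$M$ decrease to~$M_0$, we
obtain $M_0\le M_0(1-\eta(M_0)^r)<M_0$, a contradiction.
\end{proof}

\section{Modalities of Small Arity}\label{sec:small}

We now \emph{fix a finite $n\ge1$} and write $\norm{-}$ for
$\norm{-}^{(n)}$. A modality with~$n$ arguments can apply at most~$n$ tests
to the successor state, so one expects that at most~$n^r$ tests are
available after~$r$ steps. This is not literally true, since propositional
operators may combine any number of formulae. It does become true after
linearization:

\begin{lemma}\label{lem:partition}
Let $B\subseteq\Act$ be finite and nonempty, $r\ge1$, and $\xi_u\in V$ for
$u\in B^r$. Then there are signs $\alpha_u\in\{\pm1\}$ and a partition
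of~$B^r$ into possibly empty classes $U_1,\dots,U_{n^r}$ such that
\[
  \Big\lVert\sum_{u\in B^r}u\xi_u\Big\rVert
  \le\sum_{i=1}^{n^r}\Big\lVert\sum_{u\in U_i}\alpha_u\xi_u\Big\rVert.
\]
\end{lemma}

\begin{theorem}\label{thm:small}
If $n<|\Act|$, then
$\inf\{\norm{x-y}\mid x,y\in C,\ \sep(x,y)=1\}=0$.
\end{theorem}

\begin{proof}[Proof sketch]
Over $n+1$ labels, there are codes~$U$ of length~$r$ with $|U|$ much larger
than~$n^r$. We let the words of~$U$ be followed by mutually orthogonal
directions. Then each class in Lemma~\ref{lem:partition} contributes only
the square root of its size, which leads to the bound $\sqrt{n^r/|U|}$.
\end{proof}

\begin{proof}[Proof (Theorem~\ref{thm:main})]
Claim~\ref{it:lower} follows from Proposition~\ref{prop:tv}, or by taking
the empty logic if $\kappa_n=0$. For claim~\ref{it:upper}, we apply
Theorem~\ref{thm:small} if~$n$ is finite and $n<|\Act|$. Otherwise, we
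apply Theorem~\ref{thm:unrestricted} to labels $a\ne b$ with
$d(a,b)<\delta+\epsilon$. In both cases, we obtain $x,y\in C$ with
$\sep(x,y)=1$ and $\norm{x-y}^{(n)}\le\kappa_n+\epsilon$. By
Lemma~\ref{lem:seminorm}, the finite subcoalgebra generated by~$x$ and~$y$
is as required.
\end{proof}

\begin{remark}
The bound holds at every scale. For $x,y$ as in the last proof and
$t\in[0,1]$, the states~$x$ and $x+t(y-x)$ have trace distance~$t$ and
logical distance at most $t(\kappa_n+\epsilon)$. So $t\mapsto\kappa_nt$ is
the best lower bound on logical distance in terms of trace distance, also
among nonlinear bounds.
\end{remark}

\section{Case Study: Lipschitz Modalities}\label{sec:lipschitz}

Forster et al.\ observe that the unary modalities of a characteristic logic
are automatically nonexpansive, provided that some formula attains both~$0$
and~$1$~\cite[Appendix]{FSW25}. It is natural to ask whether
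nonexpansiveness can simply be omitted from Corollary~\ref{cor:char}. We
show that it cannot. A \emph{Lipschitz logic} is defined like a logic,
except that each modality need only be Lipschitz, with a constant depending
on the modality. The definitions of truth values and logical distance
remain the same.

\begin{theorem}\label{thm:lipschitz}
If~$\Act$ is finite, then there is a characteristic Lipschitz logic without
propositional operators.
\end{theorem}

\begin{proof}[Proof sketch]
We arrange that up to semantic equality, there are only three kinds of
formulae of uniform depth~$k$. The first is the constant~$0$. The second
are auxiliary formulae that store the probabilities $\mu^k_x(S)$, for
$S\subseteq\Act^k$, in pairwise disjoint small intervals inside
$(2^{-k-1},2^{-k})$. The third is a single test formula with values in
$[2^{-k},1]$. A modality can tell from the truth values of its arguments
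whether it has received exactly the auxiliary formulae it expects, and
returns~$0$ otherwise. This disables the exchange of arguments on which
Section~\ref{sec:unrestricted} rests. As~$k$ grows, the test formulae
approximate all nonexpansive tests on traces.
\end{proof}

\section{Conclusions}

We have determined, for every label space and every bound on the arity of
modalities, the best factor up to which an invariant coalgebraic modal
logic approximates probabilistic metric trace distance. Higher arity does
not lead to a characteristic logic over any non-discrete label space, and
no logic has a better worst-case guarantee than a rescaled logic for total
variation distance. The obstruction comes from the combination of
nonexpansive operators with a freely generated syntax.

The logic in Theorem~\ref{thm:lipschitz} depends on the restriction of
logical distance to uniform formulae. We do not know whether a
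characteristic Lipschitz logic over a non-discrete label space can have all
its formulae uniform. It would also be of interest to find the least size
of the systems in Theorem~\ref{thm:main}, and to treat other compact spaces
of truth values; the proof of Lemma~\ref{lem:exchange} uses the ordering of
the real line.

\newpage
\appendix

\section{Appendix: Full Proofs}

\subsection{Details for Section~\ref{sec:main}}

\subsubsection*{Proof of Proposition~\ref{prop:tv}}
The map~$\ell_B$ is nonexpansive in~$\bs$ for each fixed label. Its values
lie in $[0,\delta]$, while points of $\Act\boxplus\Omega^B$ with different
labels have distance at least~$\delta$. So~$\ell_B$ is nonexpansive, and
hence so is $\sem{\langle B\rangle}$.

Every formula contains a truth constant, so~$F_k$ is empty for $k<0$. For
$k\ge0$, we claim that the formulae in~$F_k$ define exactly the functions
$x\mapsto\delta\mu^k_x(S)$ for finite $S\subseteq\Act^k$. This is clear for
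$k=0$. If~$\phi_c$ defines $x\mapsto\delta\mu^k_x(S_c)$ for $c\in B$, then
the truncation at~$\delta$ has no effect, and
\[
  (\langle B\rangle(\phi_c)_{c\in B})(x)
  =\sum_{c\in B}\sum_y\gamma(x)(c,y)\,\delta\mu^k_y(S_c)
  =\delta\mu^{k+1}_x\Big(\bigcup_{c\in B}cS_c\Big).
\]
Every finite subset of~$\Act^{k+1}$ has the form $\bigcup_{c\in B}cS_c$,
which proves the claim. The description of logical distance follows, and
the two inequalities are then immediate from~\eqref{eq:tv}. \qed

\subsection{Details for Section~\ref{sec:seminorms}}

\subsubsection*{Proof of Lemma~\ref{lem:unfold}}
Extend~$C$ by a fresh state~$x^*$ with
$\gamma(x^*)=\sum_jp_j\cdot(c_j,x_j)$. Truth values at the old states do
not change, so $\Phi(x^*)$ is the right-hand side of the claimed equality.
The states~$x^*$ and~$x$ have the same trace distributions, so
$\Phi(x^*)=\Phi(x)$ by invariance. \qed

\medskip\noindent
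Every uniform formula~$\phi$ of an invariant logic satisfies
\begin{equation}\label{eq:tvlip}
  |\phi(x)-\phi(y)|\le\dtr(x,y)\le\tv{x-y}\qquad(x,y\in C).
\end{equation}
This allows us to bound slopes by looking only at short steps, taken at
states that contain some mass of a prescribed form. Inequalities between
measures are meant pointwise.

\begin{lemma}\label{lem:local}
Let~$\phi$ be a uniform formula of an invariant logic, $\xi\in V$,
$z\in C$, and $K\ge0$. Suppose that for every $\epsilon\in(0,1)$ there is
$t_0>0$ such that $|\phi(x+t\xi)-\phi(x)|\le tK$ whenever $0<t\le t_0$,
$x\in C$, $x+t\xi\in C$, and $x\ge\epsilon z$. Then $\norm{\xi}_\phi\le K$.
\end{lemma}
\begin{proof}
Let $t>0$ and $x,x+t\xi\in C$, and let $\epsilon\in(0,1)$. For
$0\le s\le t$, the state $x_s=\epsilon z+(1-\epsilon)(x+s\xi)$ lies in~$C$
and dominates~$\epsilon z$. Dividing $[0,t]$ into short intervals and
applying the hypothesis to each, we get
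$|\phi(x_t)-\phi(x_0)|\le(1-\epsilon)tK$. Both $\tv{x_0-x}$ and
$\tv{x_t-(x+t\xi)}$ are at most~$\epsilon$. By~\eqref{eq:tvlip}, it follows
that $|\phi(x+t\xi)-\phi(x)|\le tK+2\epsilon$. Now let $\epsilon\to0$.
\end{proof}

\subsubsection*{Proof of Lemma~\ref{lem:seminorm}}
By~\eqref{eq:tvlip}, $\norm{\xi}_\phi\le\tv{\xi}$. Rescaling~$t$ and
swapping the two endpoints shows that
$\norm{\lambda\xi}_\phi=|\lambda|\norm{\xi}_\phi$. For the triangle
inequality, let $\xi,\xi'\in V$, and pick $z\in C$ whose support contains
that of~$\xi$. Given~$\epsilon$, there is $t_0>0$ such that $x+t\xi\in C$
for all $t\le t_0$ and all $x\in C$ with $x\ge\epsilon z$. If also
$x+t(\xi+\xi')\in C$, then passing through $x+t\xi$ gives
\[
  |\phi(x+t(\xi+\xi'))-\phi(x)|\le t(\norm{\xi}_\phi+\norm{\xi'}_\phi).
\]
So $\norm{\xi+\xi'}_\phi\le\norm{\xi}_\phi+\norm{\xi'}_\phi$ by
Lemma~\ref{lem:local}. The other two maps are bounded suprema of seminorms,
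hence seminorms. Taking $t=1$ in the definition yields
$d^\LL_k(x,y)\le\norm{x-y}^\LL_k$.

Finally, every $\chi\in F_k$ is built by propositional operators from truth
constants and finitely many formulae $\Phi_j\in F_k$ of the form
$L\vec\phi$. Since propositional operators are nonexpansive for the
supremum metric, $|\chi(x)-\chi(y)|\le\max_j|\Phi_j(x)-\Phi_j(y)|$ for all
$x,y$, where the empty maximum is~$0$. This implies the last claim. \qed

\subsubsection*{Proof of Lemma~\ref{lem:transfer}}
Let~$K$ be the right-hand side of~\eqref{eq:transfer}. We apply
Lemma~\ref{lem:local} with $\xi=c(x-y)$, $z=cy$, and $t_0=\epsilon$. Let
$x'\in C$ with $x'\ge\epsilon\,cy$, and let $0<t\le\epsilon$. Then there is
$z'\in C$ such that
\[
  x'=t\,cy+(1-t)z'\qquad\text{and}\qquad x'+t\xi=t\,cx+(1-t)z'.
\]
We evaluate~$\Phi$ at both states by Lemma~\ref{lem:unfold}, using the same
decomposition of~$z'$ in both cases. The two arguments of~$\sem{L}$ differ
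only in one summand of weight~$t$, which is $(c,\vec\phi(y))$ and
$(c,\vec\phi(x))$, respectively. By~\eqref{eq:convex} and nonexpansiveness
of~$\sem{L}$, we obtain $|\Phi(x'+t\xi)-\Phi(x')|\le tK$. This
proves~\eqref{eq:transfer}.

By Lemma~\ref{lem:seminorm}, it follows that
$\norm{c(x-y)}^\LL_{k+1}\le d^\LL_k(x,y)\le\norm{x-y}^\LL_k$. Every element
of~$V$ is a multiple of some difference $x-y$, so
$\norm{c\xi}^\LL_{k+1}\le\norm{\xi}^\LL_k$ for all $\xi\in V$. Induction on
the length of~$u$ gives~\eqref{eq:prefix}. \qed

\subsection{Details for Section~\ref{sec:unrestricted}}

\subsubsection*{Proof of Lemma~\ref{lem:exchange}}
Put $x_h=m+h(x-m)$ and $y_h=m+h(y-m)$, and let $e'>e$. We first show that
for every $\phi\in F_k$, there is $\psi\in F_k$ such that
\begin{equation}\label{eq:replace}
\begin{aligned}
  |\psi(m)-\phi(m)|&\le e',\\
  |\psi(x_h)-\phi(x)|&\le(1-h)K+e',\\
  |\psi(x_h)-\phi(y)|&\le(1-h)K+e'.
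\end{aligned}
\end{equation}
Put $p=\phi(x)-\phi(m)$ and $q=\phi(y)-\phi(m)$. By hypothesis,
$|p-q|\le2K(1-2h)$.
\begin{itemize}
\item Suppose that $|p|\ge|q|$, and put $s=\phi(x_h)-\phi(m)$. From
  $\norm{x-m}\le K$, we get $|s|\le hK$ and $|s-p|\le(1-h)K$. If $pq\ge0$,
  then~$q$ lies between~$0$ and~$p$, so
  \[
    |s-q|\le\max(|s|,|s-p|)\le(1-h)K,
  \]
  using $h\le\half$. If $pq<0$, then $2|q|\le|p-q|\le2K(1-2h)$, so again
  \[
    |s-q|\le hK+(1-2h)K=(1-h)K.
  \]
  Thus, $\phi(x_h)$ is within $(1-h)K$ of both~$\phi(x)$ and~$\phi(y)$, and
  we take $\psi=\phi$.
\item Suppose that $|q|>|p|$. The same argument, with~$x$ and~$y$ swapped,
  shows that $\phi(y_h)$ is within $(1-h)K$ of both~$\phi(x)$
  and~$\phi(y)$. By the definition of~$e$, there is $\psi\in F_k$ with
  $|\psi(m)-\phi(m)|\le e'$ and $|\psi(x_h)-\phi(y_h)|\le e'$.
  This~$\psi$ satisfies~\eqref{eq:replace}.
\end{itemize}
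Now consider the states
\begin{align*}
  X&=\half ax+\half bm,& Y&=\half am+\half by,\\
  X'&=\half ax_h+\half bm,& Y'&=\half am+\half bx_h.
\end{align*}
By Lemma~\ref{lem:seminorm}, it suffices to bound $|\Phi(X)-\Phi(Y)|$ for
$\Phi=L\vec\phi\in F_{k+1}$. For each~$\phi_i$, choose~$\psi_i$ as
in~\eqref{eq:replace}, and put $\Psi=L\vec\psi$. Then $\Psi\in F_{k+1}$.
Lemma~\ref{lem:unfold} gives
\begin{align*}
  \Phi(X)&=\sem{L}\big(\half(a,\vec\phi(x))+\half(b,\vec\phi(m))\big),\\
  \Psi(X')&=\sem{L}\big(\half(a,\vec\psi(x_h))+\half(b,\vec\psi(m))\big),\\
  \Phi(Y)&=\sem{L}\big(\half(a,\vec\phi(m))+\half(b,\vec\phi(y))\big),\\
  \Psi(Y')&=\sem{L}\big(\half(a,\vec\psi(m))+\half(b,\vec\psi(x_h))\big).
\end{align*}
By~\eqref{eq:convex}, \eqref{eq:replace}, and nonexpansiveness
of~$\sem{L}$, each of $|\Phi(X)-\Psi(X')|$ and $|\Phi(Y)-\Psi(Y')|$ is at
most $\half(1-h)K+e'$.

Moreover, $X'-Y'=\frac h2(a(x-m)-b(x-m))$. So for nonexpansive
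$f\colon W\to\Omega$,
\[
  |\EE_{X'}f-\EE_{Y'}f|
  \le\frac h2\sum_{w}|x(w)-m(w)|\cdot|f(aw)-f(bw)|
  \le hv\,\tv{x-m}.
\]
By invariance, $|\Psi(X')-\Psi(Y')|\le\dtr(X',Y')\le hv\,\tv{x-m}$. We add
the three estimates and let~$e'$ decrease to~$e$. \qed

\subsubsection*{Proof of Lemma~\ref{lem:step}}
We use the following consequence of the Efron-Stein
inequality~\cite[Corollary~3.2]{BLM13}: If~$Z$ is a real function of~$N$
independent random variables, and changing any one of them changes~$Z$ by
at most~$t$, then $\operatorname{Var}Z\le Nt^2/4$.

Let $p_0,q_0,p_1,q_1$ be an $(M,\beta,\rho)$-configuration. Choose a
positive integer~$l$ such that
\begin{equation}\label{eq:l}
  16/l\le\beta(M-v)/2,
\end{equation}
and put $N=l^6$. Choose a code $u_1,\dots,u_N$, and a second code
$(u'_\theta)$ indexed by $\theta\in\{0,1\}^N$, with words of
length~$\lambda$. We write~$\bar\theta$ for the bitwise complement
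of~$\theta$, and~$\EE$ for the uniform average over~$\theta$. Put
\[
  p^\theta=\frac1N\sum_{j=1}^Nu_jp_{\theta_j},\qquad
  q^\theta=\frac1N\sum_{j=1}^Nu_jq_{\theta_j},\qquad
  \sigma^\theta=p^\theta-q^\theta.
\]
We have
$\sigma^\theta-\sigma^{\bar\theta}=\frac1N\sum_j\pm u_j(\sigma_0-\sigma_1)$.
So by~\eqref{eq:prefix} and the triangle inequality,
\begin{equation}\label{eq:theta}
  \norm{\sigma^\theta}\le M,\qquad
  \norm{\sigma^\theta-\sigma^{\bar\theta}}\le2M(1-\beta).
\end{equation}
The new configuration is
\[
  \hat p_0=\EE[u'_\theta ap^\theta],\quad
  \hat q_0=\EE[u'_\theta aq^\theta],\quad
  \hat p_1=\EE[u'_\theta bp^{\bar\theta}],\quad
  \hat q_1=\EE[u'_\theta bq^{\bar\theta}],
\]
and we put $\hat\sigma_i=\hat p_i-\hat q_i$. We check the four conditions.

\smallskip\noindent\emph{Condition (C1)} follows from~\eqref{eq:theta},
\eqref{eq:prefix}, and the triangle inequality.

\smallskip\noindent\emph{Conditions (C3) and (C4).} Every word in one of
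the four new supports has the form $u'_\theta\,c\,u_j\,w$ with
$c\in\{a,b\}$. Two such words have distance~$1$ unless they have the
same~$\theta$ and the same~$j$, so we need only consider that case. If one
word comes from~$\hat p_0$ or~$\hat p_1$ and the other from~$\hat q_0$
or~$\hat q_1$, then their tails~$w$ have distance~$1$ by the old
condition~(C3). If one comes from~$\hat p_0$ and the other from~$\hat p_1$,
then their letters~$c$ are~$a$ and~$b$, and their tails lie in the supports
of~$p_{\theta_j}$ and~$p_{1-\theta_j}$. Their distance is therefore at
least $\rho\oplus v$. The same applies to~$\hat q_0$ and~$\hat q_1$.

\smallskip\noindent\emph{Condition (C2).} Fix an invariant logic~$\LL$ and
$k\in\mathbb{Z}$. The state
\[
  m=\half(q^\theta+q^{\bar\theta})=\frac1{2N}\sum_ju_j(q_0+q_1)
\]
does not depend on~$\theta$. Put
$x^\theta=m+\half\sigma^\theta=\half(p^\theta+q^{\bar\theta})\in C$.
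By~\eqref{eq:theta}, Lemma~\ref{lem:exchange} applies with $x=x^\theta$,
$y=x^{\bar\theta}$, $K=M/2$, and $h=\beta/2$. Let~$e_\theta$ be the
corresponding value of~$e$. We have $\tv{x^\theta-m}\le\half$, and the two
states compared in that lemma differ by
$\frac14(a\sigma^\theta-b\sigma^{\bar\theta})$. Hence, by the first
inequality in~\eqref{eq:prefix},
\begin{equation}\label{eq:single}
\begin{aligned}
  \norm{u'_\theta(a\sigma^\theta-b\sigma^{\bar\theta})}^\LL_{k+1+\lambda}
  &\le4\big(\half(1-h)M+\half hv+2e_\theta\big)\\
  &=2M-\beta(M-v)+8e_\theta.
\end{aligned}
\end{equation}

We claim that $\EE[e_\theta]\le2/l$. This is trivial if~$F_k$ is empty.
Otherwise, put $Z_g(\theta)=\dist(g,T(x^\theta))$ for $g\in\Omega^2$.
Flipping the $j$-th bit of~$\theta$ changes~$x^\theta$ by
$\pm\frac1{2N}u_j(\sigma_0-\sigma_1)$, which has total variation at
most~$1/N$. By~\eqref{eq:tvlip}, each point of $T(x^\theta)$ then moves by
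at most~$1/N$, so $Z_g$ changes by at most~$1/N$. Thus,
$\operatorname{Var}Z_g\le1/(4N)$. Since~$\theta$ and~$\bar\theta$ have the
same distribution,
\[
  \EE|Z_g(\theta)-Z_g(\bar\theta)|
  \le2\sqrt{\operatorname{Var}Z_g}\le N^{-1/2}=l^{-3}.
\]
Let $\Gamma\subseteq\Omega^2$ be a grid of~$l^2$ points such that every
point of~$\Omega^2$ is within $1/(2l)$ of~$\Gamma$. The map
$g\mapsto Z_g(\theta)-Z_g(\bar\theta)$ is $2$-Lipschitz, and on
$T(x^{\bar\theta})$ it agrees with $g\mapsto\dist(g,T(x^\theta))$.
Therefore,
\[
  e_\theta\le\frac1l+\sum_{g\in\Gamma}|Z_g(\theta)-Z_g(\bar\theta)|,
\]
and averaging gives $\EE[e_\theta]\le1/l+l^2\cdot l^{-3}=2/l$, as claimed.

Finally, $\hat\sigma_0-\hat\sigma_1=
\EE[u'_\theta(a\sigma^\theta-b\sigma^{\bar\theta})]$. We
average~\eqref{eq:single} and use~\eqref{eq:l} to obtain
\[
  \norm{\hat\sigma_0-\hat\sigma_1}^\LL_{k+1+\lambda}
  \le2M-\beta(M-v)+\frac{16}{l}
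  \le2M-\frac{\beta(M-v)}2
  =2M(1-\eta(M)\beta).
\]
The new configuration depends on neither~$\LL$ nor~$k$, and $k+1+\lambda$
ranges over all of~$\mathbb{Z}$. Taking the supremum over~$\LL$ and~$k$
proves~(C2). \qed

\subsection{Details for Section~\ref{sec:small}}

\subsubsection*{Proof of Lemma~\ref{lem:partition}}
We begin with $r=1$. There are only finitely many choices of partitions and
signs; let~$R$ be the largest value of the right-hand side. By
Lemma~\ref{lem:seminorm}, it suffices to show that
$\norm{\sum_cc\xi_c}_\Phi\le R$ for every uniform formula $\Phi=L\vec\phi$
of an invariant $n$-ary logic. If~$L$ is nullary, then the left-hand side
is~$0$ by~\eqref{eq:transfer}, so assume that~$L$ has at least one argument.

Let $S\subseteq W$ be a finite set of at least two words that contains the
supports of all~$\xi_c$. By~\eqref{eq:tvlip}, the~$\phi_i$ are Lipschitz on
the simplex of distributions on~$S$. By Rademacher's theorem, a Lipschitz
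function on an open subset of a Euclidean space is differentiable almost
everywhere~\cite[Section~3.1]{EG92}. So there is a point~$m$ in the
relative interior of the simplex at which all~$\phi_i$ are differentiable.
The derivatives~$g_i$ are linear functionals on the space of all $\xi\in V$
supported in~$S$, and
$|g_i(\xi)|\le\norm{\xi}_{\phi_i}\le\norm{\xi}$.

We apply~\eqref{eq:transfer} to $m+t\xi_c$ and~$m$, divide by~$t$, and let
$t\to0$. This gives $\norm{c\xi_c}_\Phi\le\max_i|g_i(\xi_c)|$. For each
$c\in B$, choose an index $i(c)$ and a sign~$\alpha_c$ such that this
maximum equals $\alpha_cg_{i(c)}(\xi_c)$, and put $U_i=\{c\mid i(c)=i\}$.
Then
\[
  \Big\lVert\sum_cc\xi_c\Big\rVert_\Phi
  \le\sum_ig_i\Big(\sum_{c\in U_i}\alpha_c\xi_c\Big)
  \le\sum_i\Big\lVert\sum_{c\in U_i}\alpha_c\xi_c\Big\rVert\le R.
\]

For the step from~$r$ to $r+1$, we apply the case of length~$1$ to the
vectors $\sum_{u\in B^r}u\xi_{cu}$ for $c\in B$. We obtain classes
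$B_1,\dots,B_n$ and signs~$\alpha_c$ such that
\[
  \Big\lVert\sum_{c\in B}\sum_{u\in B^r}cu\xi_{cu}\Big\rVert
  \le\sum_{i=1}^n\Big\lVert\sum_{u\in B^r}
     u\Big(\sum_{c\in B_i}\alpha_c\xi_{cu}\Big)\Big\rVert.
\]
Applied to the $i$-th summand, the inductive hypothesis yields classes
$U_{i,j}\subseteq B^r$ for $j\le n^r$, and signs~$\alpha_{i,u}$. The
$n^{r+1}$ classes $B_iU_{i,j}$, with the sign $\alpha_c\alpha_{i,u}$ for
the word~$cu$ where $c\in B_i$, are as required. \qed

\subsubsection*{Proof of Theorem~\ref{thm:small}}
Let~$B$ be a set of $n+1$ labels, and choose a positive integer~$s$ such
that distinct labels in~$B$ have distance at least~$1/s$. For $r\ge1$, let
$U\subseteq B^r$ be maximal with the property that any two of its words
differ in at least~$s$ positions. Then~$U$ is a code. By maximality, every
word in~$B^r$ arises from a word in~$U$ by at most~$s$ changes of letters.
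So $|U|\cdot(r(n+1))^s\ge(n+1)^r$, and hence $n^r/|U|\to0$ as $r\to\infty$.

Choose words $w_\theta\in W$, for $\theta\in\{\pm1\}^U$, that have pairwise
distance~$1$. For $u\in U$, let~$x_u$ and~$y_u$ be the uniform
distributions on $\{w_\theta\mid\theta_u=1\}$ and
$\{w_\theta\mid\theta_u=-1\}$, respectively. Put
\[
  x=\frac1{|U|}\sum_{u\in U}ux_u,\qquad y=\frac1{|U|}\sum_{u\in U}uy_u.
\]
A word in the support of~$x$ and a word in the support of~$y$ differ in~$u$
or in~$\theta$, so $\sep(x,y)=1$.

The vector $\xi_u=x_u-y_u$ assigns weight $2^{1-|U|}\theta_u$
to~$w_\theta$. For $U'\subseteq U$ and any signs~$\alpha_u$, we therefore
have, with~$\theta$ uniformly random,
\[
  \Big\lVert\sum_{u\in U'}\alpha_u\xi_u\Big\rVert
  \le\Big|\sum_{u\in U'}\alpha_u\xi_u\Big|_{\mathsf{tv}}
  =\EE\Big|\sum_{u\in U'}\alpha_u\theta_u\Big|\le\sqrt{|U'|}.
\]
We apply Lemma~\ref{lem:partition}, putting $\xi_u=0$ for
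$u\in B^r\setminus U$. By the Cauchy-Schwarz inequality,
\[
  \norm{x-y}\le\frac1{|U|}\sum_{i=1}^{n^r}\sqrt{|U_i\cap U|}
  \le\sqrt{\frac{n^r}{|U|}},
\]
which tends to~$0$ as $r\to\infty$. \qed

\subsection{Details for Section~\ref{sec:lipschitz}}

\subsubsection*{Proof of Theorem~\ref{thm:lipschitz}}
Since~$\Act$ is finite, we have $\delta>0$.

\smallskip\noindent\emph{Tests.} For each $j\ge0$, choose a countable,
uniformly dense set of nonexpansive maps $\Act^{\boxplus j}\to\Omega$. List
the members of all these sets as $g_1,g_2,\dots$ in such a way that each
occurs infinitely often and~$g_k$ has domain $\Act^{\boxplus j_k}$ with
$j_k\le k$. For $k\ge1$, define
\[
  f_k(c_1\dots c_k)=\max(2^{-k},g_k(c_1\dots c_{j_k})),\qquad
  \psi_k(x)=\EE_{\mu^k_x}f_k.
\]
Each~$f_k$ is nonexpansive. Moreover, $\psi_k(x)$ is within~$2^{-k}$ of the
expectation of~$g_k$ under $\mu^{j_k}_x$. Hence
\begin{equation}\label{eq:tests}
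  \textstyle\sup_k|\psi_k(x)-\psi_k(y)|=\dtr(x,y).
\end{equation}

\noindent\emph{Auxiliary functions.} For $k\ge0$, put
$J_k=(2^{-k-1},2^{-k})$. Choose pairwise disjoint closed intervals
$I_{k,S}\subseteq J_k$ of positive length at most~$\delta$, one for each
$S\subseteq\Act^k$; note that there are at least two such sets~$S$. Let
$e_{k,S}\colon\mathbb{R}\to\mathbb{R}$ be an affine bijection that maps
$[0,1]$ onto~$I_{k,S}$, and put
\[
  \chi_{k,S}(x)=e_{k,S}(\mu^k_x(S))=\EE_{\mu^k_x}[e_{k,S}\circ1_S].
\]
The map $e_{k,S}\circ1_S$ varies by at most~$\delta$, so it is
nonexpansive. Thus,
\begin{equation}\label{eq:aux}
  |\chi_{k,S}(x)-\chi_{k,S}(y)|\le\dtr(x,y).
\end{equation}

\noindent\emph{The logic.} Choose $\zeta_k>0$ smaller than the gaps between
the intervals~$I_{k,S}$ and smaller than their distances to the complement
of~$J_k$. For vectors $\bs=(s_S)_{S\subseteq\Act^k}$ of truth values, put
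\[
  \textstyle\omega_k(\bs)=
  \max\big(0,\ 1-2\dist(\bs,\prod_SI_{k,S})/\zeta_k\big).
\]
Then $\omega_k=1$ on $\prod_SI_{k,S}$, and $\omega_k(\bs)=0$ in each of the
following cases:
\begin{description}
\item[(i)] some~$s_S$ lies outside~$J_k$, or in~$I_{k,S'}$ for some
  $S'\ne S$;
\item[(ii)] $s_S=s_{S'}$ for some $S\ne S'$.
\end{description}
For $g\colon\Act^{k+1}\to\Omega$, let~$L_g$ be the modality with arguments
indexed by the subsets of~$\Act^k$ that is given by
$\sem{L_g}(\mu)=\EE_\mu\ell_g$, where
\[
  \ell_g(c,\bs)=\omega_k(\bs)\cdot\pi\Big(\sum_{u\in\Act^k}
     g(cu)\,e_{k,\{u\}}^{-1}(s_{\{u\}})\Big)
\]
and $\pi(t)=\max(0,\min(t,1))$. Since~$\Act$ is finite, $\ell_g$ is
Lipschitz, and hence so is~$\sem{L_g}$. The logic has two truth constants,
whose values are those of the constant functions~$\chi_{0,S}$. For each
$k\ge0$, it has the modalities~$L_g$ for $g=f_{k+1}$ and for
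$g=e_{k+1,S}\circ1_S$ with $S\subseteq\Act^{k+1}$.

\smallskip\noindent\emph{Definable functions.} Every formula contains a
truth constant, so~$F_k$ is empty for $k<0$. We show by induction on
$k\ge0$ that the formulae in~$F_k$ define all~$\chi_{k,S}$,
define~$\psi_k$ if $k\ge1$, and define no other function except
possibly~$0$. This is clear for $k=0$. Consider a formula
$L_g\vec\phi\in F_{k+1}$, where~$g$ has domain~$\Act^{j+1}$.
\begin{itemize}
\item Suppose that $j=k$ and each~$\phi_S$ defines~$\chi_{k,S}$; such a
  tuple exists by induction. Then $\omega_k(\vec\phi(y))=1$ at every
  state~$y$, and
  \[
    (L_g\vec\phi)(x)=\sum_{c,y}\gamma(x)(c,y)\sum_{u\in\Act^k}
    g(cu)\mu^k_y(u)=\EE_{\mu^{k+1}_x}g.
  \]
  As~$g$ varies, we obtain exactly~$\psi_{k+1}$ and the~$\chi_{k+1,S}$.
\item Suppose that $j=k$ and some~$\phi_S$ does not define~$\chi_{k,S}$.
  Then it defines~$0$, or~$\psi_k$, whose values are at least~$2^{-k}$, or
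  some~$\chi_{k,S'}$ with $S'\ne S$. So~(i) applies to $\vec\phi(y)$ at
  every state~$y$, and the formula defines~$0$.
\item Suppose that $j\ne k$. If some argument defines~$0$ or one of
  the~$\chi_{k,S'}$, then its values lie outside~$J_j$, so~(i) applies
  to~$\omega_j$ at every state. Otherwise, all arguments define~$\psi_k$,
  and~(ii) applies at every state. Again, the formula defines~$0$.
\end{itemize}
This completes the induction. By~\eqref{eq:tests} and~\eqref{eq:aux},
logical distance equals~$\dtr$. \qed

\end{document}
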